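\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\Spec}{Spec}

\title{Harmonic locus and the first column of a Young diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felder and Veselov identified the harmonic locus of monodromy-free Schr\"odinger operators with a modified Calogero--Moser space, and showed that the spectrum of Moser's matrix is the content multiset of the corresponding partition. We give a short proof of their theorem, for all multiplicities, by linear algebra. One subspace, which plays the role of the first column of the Young diagram, both classifies the matrices and turns their characteristic polynomial into a Wronskian. Neither Wilson's description of the torus fixed points nor the theory of Schur functions is needed.
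\end{abstract}

\maketitle

\section{Introduction}

A Schr\"odinger operator
\[
-D^2+u(z),\qquad D=\frac{d}{dz},
\]
is called \textit{monodromy-free} if its eigenfunctions are meromorphic in the whole complex plane, whatever the eigenvalue. Rational potentials of this kind that vanish at infinity were classified by Duistermaat and Gr\"unbaum \cite{DG}. Their poles, when of multiplicity one, form the Calogero--Moser equilibria studied by Airault, McKean and Moser \cite{AMM}.

Adding the term $z^2$ leads to the \textit{harmonic locus}. Oblomkov \cite{Ob} expressed its potentials through Wronskians of Hermite polynomials, so that they are labelled by partitions. Felder, Hemery and Veselov \cite{FHV} studied how the partition is reflected in the position of the poles. Felder and Veselov \cite{FV} then proved that the harmonic locus is in bijection with the solutions of a system of matrix equations, and that the eigenvalues of one of the matrices are the contents of the partition (Theorem \ref{t-main} below).

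Their proof passes through the $\mathbb C^\times$-fixed points of Wilson's Calogero--Moser space. Besides Oblomkov's theorem it rests on three results:
\begin{itemize}
\item Wilson's classification of the fixed points by explicit block matrices, written in Frobenius coordinates \cite[Proposition 6.11]{W};
\item the formula \cite[(6.14)]{W} for Schur functions as determinants in these matrices (see also Macdonald's appendix to \cite{W});
\item the expression of Wronskians of Appell polynomials through Schur functions, due to Bonneux, Hamaker, Stembridge and Stevens \cite{BHSS}.
\end{itemize}
The closest related works also start from the Frobenius form. Przezdziecki \cite{Pr} extended the classification and the computation of contents to cyclic quiver varieties. Paluso and Kasman \cite{PK} connected the same block matrices with exceptional Hermite polynomials by means of the adelic Grassmannian.

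In this paper we prove the theorem without any of the three results. The matrix equations provide a vector $v$ and a nilpotent lowering operator $A$, and everything is deduced from the subspace
\[
S=\langle v,Av,A^2v,\dots\rangle .
\]
Splitting off $S$ leaves a smaller solution of the same equations, just as deleting the first column of a Young diagram leaves a smaller diagram. This gives the classification and the spectrum together. The same subspace reduces the characteristic polynomial to a determinant of size $\dim S$, whose entries are the derivatives of Hermite polynomials.

The only outside result we use is Oblomkov's theorem. It involves no matrices, and it is needed, here as in \cite{FV}, even to speak of the partition of a potential. The raising and lowering operators are Perelomov's \cite{Per}, and the commutation formula \eqref{e-comm} is a standard tool for rank one commutators (cf.\ \cite{W}). The statements of Propositions \ref{p-column} and \ref{p-det} are known from \cite{W,FV}. What is new, as far as we know, is their proofs.

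\section{Hermite Wronskians and Moser's matrix}

Let $\mathcal{HL}_n$ be the set of monodromy-free potentials
\[
u(z)=z^2+\sum_i\frac{m_i(m_i+1)}{(z-z_i)^2},\qquad \sum_i\frac{m_i(m_i+1)}2=n,
\]
with distinct $z_i\in\mathbb C$ and positive integer multiplicities $m_i$. Define the Hermite polynomials by
\begin{equation}\label{e-herm}
e^{2zt-t^2}=\sum_{k\ge0}H_k(z)\frac{t^k}{k!}.
\end{equation}
For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_l\ge1)$ put $k_i=\lambda_i+l-i$ and
\[
W_\lambda(z)=\det\bigl(D^jH_{k_i}(z)\bigr)_{1\le i\le l,\ 0\le j<l},\qquad
u_\lambda(z)=z^2-2D^2\log W_\lambda(z).
\]
The polynomial $W_\lambda$ has degree $|\lambda|$. We take Oblomkov's classification in the form in which it serves as the starting point of \cite{FV}.

\begin{tm}[Oblomkov \cite{Ob}]\label{t-ob}
The map $\lambda\mapsto u_\lambda$ is a bijection from the set $\mathcal P_n$ of partitions of $n$ onto $\mathcal{HL}_n$.
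\end{tm}

The box in row $i$ and column $j$ of a Young diagram has \textit{content} $j-i$. The multiset $C(\lambda)$ of all contents records the length of every diagonal, and so determines $\lambda$. Spectra of matrices are also understood as multisets.

Suppose that all $m_i=1$. Moser's matrices \cite{M} at the poles $z_1,\dots,z_n$ are $Q=\operatorname{diag}(z_1,\dots,z_n)$ and the matrices $L$, $M$ with entries
\begin{equation}\label{e-moser}
L_{ii}=0,\qquad M_{ii}=\sum_{k\ne i}L_{ik}^2,\qquad
L_{ij}=\frac1{z_i-z_j},\qquad M_{ij}=-L_{ij}^2\quad(i\ne j).
\end{equation}
In this case the partition can be recovered from the poles as follows.

\begin{tm}[Felder--Veselov {\cite[Theorem 1]{FV}}]\label{t-simple}
If all multiplicities of $u_\lambda$ equal $1$, then its Moser matrix satisfies $\Spec M=C(\lambda)$.
\end{tm}

For one-row diagrams this goes back to \cite{ABCOP}. The link with the general theorem is a classical computation, which we include for completeness.

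\begin{pr}[Moser \cite{M}, Perelomov \cite{Per}]\label{p-per}
Let $u\in\mathcal{HL}_n$ have all $m_i=1$, and put $w=v^T=(1,\dots,1)$. Then
\begin{equation}\label{e-rel}
[L,Q]=I-vw,\qquad [M,Q]=L,\qquad [M,L]=Q,\qquad Mv=0,\qquad wM=0.
\end{equation}
\end{pr}

\begin{proof}
Only the third relation is not immediate. Since the monodromy is trivial, there is an eigenfunction with a simple pole at $z_i$. Substituting its Laurent series into the equation shows that the coefficient of $z-z_i$ in $u$ vanishes, that is, $z_i=2\sum_{k\ne i}L_{ik}^3$. The right-hand side is $[M,L]_{ii}$. For $i\ne j$,
\[
[M,L]_{ij}=\sum_{k\ne i,j}(L_{ik}-L_{kj})\bigl((L_{ik}+L_{kj})L_{ij}-L_{ik}L_{kj}\bigr)=0,
\]
because $L_{ij}^{-1}=L_{ik}^{-1}+L_{kj}^{-1}$.
\end{proof}

\section{The modified Calogero--Moser space and partitions}

Now let $L,Q,M$ be arbitrary operators on $V=\mathbb C^n$, and let $v\in V$, $w\in V^*$. The \textit{modified Calogero--Moser space} $\mathcal{CM}_n$ of \cite{FV} is the set of tuples $\Pi=(L,Q,M,v,w)$ satisfying \eqref{e-rel}, modulo the natural action of $\mathit{GL}(V)$. The theorem to be proved is the following.

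\begin{tm}[Felder--Veselov {\cite[Theorem 3]{FV}}]\label{t-main}
The space $\mathcal{CM}_n$ is discrete, and the formula
\[
\chi(\Pi)=z^2-2D^2\log\det(zI-Q)
\]
defines a bijection $\chi\colon\mathcal{CM}_n\to\mathcal{HL}_n$. If $\chi(\Pi)=u_\lambda$, then $\Spec M=C(\lambda)$. In particular, the eigenvalues of $M$ are integers.
\end{tm}

Put $A=\frac12(Q-L)$ and $B=Q+L$, so that $2Q=2A+B$. The relations \eqref{e-rel} become
\begin{equation}\label{e-AB}
[B,A]=I-vw,\qquad [M,A]=-A,\qquad [M,B]=B,\qquad Mv=0,\qquad wM=0.
\end{equation}
We call such a tuple $(A,B,M,v,w)$ a \textit{solution of size} $n$. The operator $A$ lowers the eigenvalues of $M$ by one and $B$ raises them by one, so both are nilpotent.

Write $v_i=A^iv$, and define the \textit{length} of the solution as the least $l\ge0$ with $v_l=0$. Since $Mv_i=-iv_i$, the vectors $v_0,\dots,v_{l-1}$ are independent. Their span $S$ is invariant under $A$ and $M$. The first relation in \eqref{e-AB} and the Leibniz rule give
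\begin{equation}\label{e-comm}
BA^j-A^jB=jA^{j-1}-\sum_{i=0}^{j-1}v_i\,wA^{j-1-i}\qquad(j\ge1).
\end{equation}

We first find convenient coordinates on $S$.

\begin{pr}\label{p-low}
Let $n\ge1$. Then $V=S+BV$, and $M$ is diagonalisable with integer eigenvalues, the least of which is $1-l$. There is a covector $\varphi$ such that, for $0\le i,j<l$,
\begin{equation}\label{e-phi}
\varphi M=(1-l)\varphi,\qquad \varphi A^jv_i=\delta_{i+j,\,l-1},\qquad \varphi A^jB=-j\,\varphi A^{j-1},
\end{equation}
where the last relation means $\varphi B=0$ when $j=0$.
\end{pr}

\begin{proof}
If a covector $\eta$ vanishes on $S+BV$, then \eqref{e-comm} gives $\eta A^jB=-j\eta A^{j-1}$ for all $j\ge1$. So $\eta A^j=0$ implies $\eta A^{j-1}=0$, and $\eta=0$ because $A$ is nilpotent. Thus $V=S+BV$.

As $B$ is nilpotent, it follows that $V$ is spanned by the vectors $B^jv_i$ with $j\ge0$ and $0\le i<l$. On $B^jv_i$ the operator $M$ acts by the scalar $j-i$. Hence $M$ is diagonalisable and its least eigenvalue is $1-l$, with eigenspace $\mathbb Cv_{l-1}$.

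Let $\varphi$ be $1$ on $v_{l-1}$ and $0$ on the other eigenspaces. The first two relations are clear, and $\varphi B=0$ since $B$ raises eigenvalues. For the third, apply $\varphi$ to \eqref{e-comm} and use $\varphi v_i=0$ for $i\le l-2$.
\end{proof}

Next we split off the first column.

\begin{pr}\label{p-column}
A solution of size $n$ and length $l$ has $\Spec M=C(\lambda)$ for some $\lambda\in\mathcal P_n$ with $l$ rows. Every $\lambda\in\mathcal P_n$ arises from exactly one solution, up to isomorphism.
\end{pr}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Take a solution of size $n\ge1$. By \eqref{e-phi}, the covectors $\varphi A^{l-1},\dots,\varphi A,\varphi$ are dual to $v_0,\dots,v_{l-1}$, so their common kernel $\bar V$ is a complement to $S$. Again by \eqref{e-phi}, $\bar V$ is invariant under $M$ and $B$. Also $A\bar V\subset\mathbb Cv\oplus\bar V$, since all these covectors except the first vanish on $A\bar V$. On $V=S\oplus\bar V$ we can therefore write
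\begin{equation}\label{e-block}
A=\begin{pmatrix}J&v\bar w\\0&\bar A\end{pmatrix},\qquad
B=\begin{pmatrix}N&0\\R&\bar B\end{pmatrix},\qquad
M=\begin{pmatrix}M_0&0\\0&\bar M+I\end{pmatrix},
\end{equation}
with $\bar w\in\bar V^*$. The upper left blocks depend only on $l$:
\[
Jv_i=v_{i+1},\qquad Nv_i=(i-l)v_{i-1},\qquad M_0v_i=-iv_i\qquad(v_{-1}=v_l=0).
\]
The formula for $N$ is the last relation in \eqref{e-phi}, evaluated on $v_i$.

Now take any $l\ge1$ and any matrices of this shape, put $v=v_0$ and $\bar v=Rv$, and ask when they form a solution. Since $Nv=0$,
\[
I-[B,A]=\begin{pmatrix}I-[N,J]+v\bar wR&v\bar w\bar B\\ \bar AR-RJ&I-[\bar B,\bar A]-\bar v\bar w\end{pmatrix}.
\]
The operator $I-[N,J]$ sends $v_0$ to $lv_0$ and kills the other $v_i$, so the upper row always takes values in $\mathbb Cv$. Thus $I-[B,A]=vw$ for some $w$, necessarily unique, if and only if the lower row vanishes:
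\begin{equation}\label{e-R}
Rv_i=\bar A^i\bar v\quad(0\le i<l),\qquad \bar A^l\bar v=0,\qquad [\bar B,\bar A]=I-\bar v\bar w.
\end{equation}
Read block by block, the relations $[M,A]=-A$ and $[M,B]=B$ say that
\[
[\bar M,\bar A]=-\bar A,\qquad \bar w\bar M=0,\qquad [\bar M,\bar B]=\bar B,\qquad \bar MR=RM_0.
\]
Given the first of these and \eqref{e-R}, the last is equivalent to $\bar M\bar v=0$. Finally, $Mv=0$ holds by construction, and $wM=0$ follows because $M$ commutes with $[B,A]=I-vw$.

So \eqref{e-block} is a solution exactly when $(\bar A,\bar B,\bar M,\bar v,\bar w)$ is a solution of length at most $l$ and $R$ is given by \eqref{e-R}. It then has length $l$, it is determined by $l$ and the barred solution, and
\[
\Spec M=\{0,-1,\dots,1-l\}\sqcup(\Spec\bar M+1).
\]
Young diagrams obey the same rule. A diagram $\lambda$ with $l$ rows is a column of height $l$ followed by an arbitrary diagram $\bar\lambda$ with at most $l$ rows, and
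\[
C(\lambda)=\{0,-1,\dots,1-l\}\sqcup\bigl(C(\bar\lambda)+1\bigr).
\]
The induction hypothesis now gives the first claim and the existence of a solution for every $\lambda$. For uniqueness, note that $\Spec M$ determines $l$ by Proposition \ref{p-low}. Hence it determines $\Spec\bar M$, and by induction the barred solution.
\end{proof}

It remains to compute the characteristic polynomial of $Q$.

\begin{pr}\label{p-det}
If a solution has $\Spec M=C(\lambda)$, then $\det(zI-Q)$ is a nonzero constant multiple of $W_\lambda(z)$.
\end{pr}

\begin{proof}
We may assume $n\ge1$. Consider the $M$-invariant subspace $T=\{x\in V: Bx\in S\}$. Since $V=S+BV$, the operator $B$ induces an isomorphism $V/T\to V/S$, which raises the eigenvalues of $M$ by one. The eigenvalues on $V/S$ are the contents of the boxes outside the first column. Moving these boxes one step to the left gives all boxes except the last one of each row. So the eigenvalues on $T$ are the contents $\lambda_i-i=k_i-l$ of these last boxes, and $T$ has a basis $g_1,\dots,g_l$ with
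\[
Mg_i=(k_i-l)g_i.
\]

Let $f(t)=e^{2zt-t^2}$, and let a prime denote $d/dt$. The operator $f(A)$ is unipotent and preserves $S$. Put
\[
F=2(zI-Q)f(A)=f'(A)-Bf(A),
\]
so that $\det F=2^n\det(zI-Q)$. By \eqref{e-comm}, the operator $F+f(A)B=f'(A)-[B,f(A)]$ takes values in $S$. Hence $F$ maps $T$ to $S$, and the induced map $V/T\to V/S$ is $-f(A)B$. In fixed bases the determinant of this induced map does not depend on $z$, because $f(A)$ is unipotent. Using the covectors $\varphi(2A)^j$, $0\le j<l$, as coordinates on $S$, we obtain
\begin{equation}\label{e-red}
\det(zI-Q)=\mathrm{const}\cdot\det\bigl(\varphi(2A)^jFg_i\bigr)_{1\le i\le l,\ 0\le j<l}.
\end{equation}

By the last relation in \eqref{e-phi},
\[
\varphi A^jF=\varphi\bigl(A^jf'(A)+jA^{j-1}f(A)\bigr)=\varphi\,(t^jf)'(A).
\]
Since $(2t)^jf=D^jf$, the generating function \eqref{e-herm} gives
\[
\varphi(2A)^jFg_i=\sum_{k\ge1}D^jH_k(z)\,\frac{\varphi A^{k-1}g_i}{(k-1)!}.
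\]
On $A^{k-1}g_i$ the operator $M$ acts by $(k_i-k)+(1-l)$, so $\varphi$ kills this vector unless $k=k_i$. The entries in \eqref{e-red} are therefore $\gamma_iD^jH_{k_i}(z)$ with constants $\gamma_i$, and $\det(zI-Q)=\mathrm{const}\cdot W_\lambda(z)$. The constant is nonzero because the left-hand side is monic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Proposition \ref{p-column}, the rule $\Spec M=C(\lambda)$ defines a bijection $\mathcal{CM}_n\to\mathcal P_n$, $\Pi\mapsto\lambda$. In particular $\mathcal{CM}_n$ is finite. It is discrete, since its points are separated by the characteristic polynomial of $M$, which is continuous. By Proposition \ref{p-det} we have $\chi(\Pi)=u_\lambda$. Thus $\chi$ is the composite of this bijection with the bijection of Theorem \ref{t-ob}, and all the claims follow.
\end{proof}

To deduce Theorem \ref{t-simple}, observe that by Proposition \ref{p-per} the matrices \eqref{e-moser} of $u_\lambda$ define a point $\Pi\in\mathcal{CM}_n$, and that $\chi(\Pi)=z^2+\sum_i2(z-z_i)^{-2}=u_\lambda$.

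\begin{example}
For $\lambda=(2,1)$ we attach a column of height $2$ to the solution $\bar A=\bar B=\bar M=0$, $\bar v=\bar w=1$ of size one. In the basis $v_0,v_1,\bar v$ this gives $w=(3,0,0)$ and
\[
A=\begin{pmatrix}0&0&1\\1&0&0\\0&0&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&-1&0\\0&0&0\\1&0&0\end{pmatrix},\qquad
M=\begin{pmatrix}0&0&0\\0&-1&0\\0&0&1\end{pmatrix}.
\]
Here $\det(zI-A-\frac12B)=z^3$ and $W_\lambda=H_3\,DH_1-H_1\,DH_3=-32z^3$. The potential is $z^2+6z^{-2}$, with one pole of multiplicity two.
\end{example}

\section{Concluding remarks}

The reduction in Proposition \ref{p-det} is not special to Hermite polynomials. Take instead
\[
f(t)=\exp\sum_{r\ge1}\frac{p_rt^r}{r}=\sum_{k\ge0}h_kt^k,\qquad F=f'(A)-Bf(A).
\]
The same computation gives $\varphi A^jFg_i=k_i\,h_{k_i-j}\,\varphi A^{k_i-1}g_i$. By the Jacobi--Trudi identity \cite[I.3]{Mac}, $\det\bigl(\sum_rp_rA^{r-1}-B\bigr)$ is then a nonzero constant multiple of the Schur function $s_\lambda$. So Wilson's determinant formula, which is an input in \cite{FV}, comes out as a by-product.

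The second part of \cite{FV} computes the weights of the $\mathbb C^\times$-action at the fixed points and settles a conjecture of Conti and Masoero. That computation takes the equality $\Spec M=C(\lambda)$ as an input, and we have not tried to simplify it.

\end{document}
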